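\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\drop}{drop}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\PGamL}{\mathrm{P\Gamma L}}
\title{The groups of finite maximal bifix codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We ask which permutation groups are groups of finite maximal bifix
codes, a question going back to the work of Sch\"utzenberger and
Perrin. We answer it for all primitive groups but finitely many. A
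primitive group of degree $d\ge10^4$ is the group of a finite maximal
bifix code if and only if it is cyclic of prime order, symmetric, or
alternating of odd degree. Consequently, apart from the cyclic and the
alternating groups, only finitely many simple groups are composition
factors of groups of finite maximal bifix codes. This contrasts with
bifix codes maximal in a Sturmian set, for which every transitive
group occurs. The proof rests on a necessary condition: the group of a
nonuniform code contains a permutation, other than a rotation, which
moves no point far backwards along a $d$-cycle. A sufficient condition
of the same form gives the complete list of primitive groups in degree
at most $9$. It includes $\PGL_2(7)$, $\PGL_2(8)$ and $\PGamL_2(8)$.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the permutation group attached to a
finite maximal bifix code. Every long enough word has the same number
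$d$ of parses with respect to such a code $X$. This number is the
degree of $X$. Reading a word permutes the parses, and one obtains in
this way a transitive group $G(X)$ of degree $d$. A permutation group
is called \emph{realizable} if it is equivalent to $G(X)$ for some
finite maximal bifix code $X$.

Let us recall what is known. Without the finiteness of $X$ there is no
restriction, because every transitive group is the group of a group
code. The finite case has been studied since the papers of
Sch\"utzenberger~\cite{Sch}, mainly by Perrin~\cite{Pe77,Pe78}. An
account is given in Chapter~11 of~\cite{BPR}. A realizable group of
degree $d$ contains a $d$-cycle. It is not a Frobenius group if
$d\ge4$, and it is doubly transitive if it is primitive and not
cyclic. Perrin~\cite{Pe78} also obtained bounds on its minimal degree.
On the positive side, the symmetric groups and the alternating groups
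of odd degree are realizable, and so are a few isolated groups, such
as $\PGL_2(5)$, $\PGL_3(2)$ and the Mathieu group $M_{11}$. These
results leave open whether the isolated examples belong to infinite
families. The projective groups are the natural candidates. They are
doubly transitive, they contain $d$-cycles, and a transvection may fix
almost half of the points.

Berstel, De Felice, Perrin, Reutenauer and Rindone~\cite{BDPRR}
extended the theory to bifix codes which are maximal in a recurrent
set $F$. They found that all restrictions disappear when $F$ is
Sturmian: every transitive group is the $F$-group of a finite
$F$-maximal bifix code, for a Sturmian set $F$ on a suitable alphabet
\cite[Section~7.2]{BDPRR}. We show that the opposite happens in the
original case $F=A^*$.

Our main result (Theorem~\ref{thMain}) is that the realizable
primitive groups of degree $d\ge10^4$ are exactly the cyclic group for
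$d$ prime, the symmetric group, and the alternating group for $d$ odd.
In particular, only finitely many projective groups are realizable.
Every finite maximal bifix code is a composition of codes with
primitive groups, so the theorem bears on all of them. It determines,
up to a finite set, the simple groups which are composition factors of
realizable groups (Corollary~\ref{corFactors}).

We also determine the realizable primitive groups of degree at most
$9$ (Corollary~\ref{corSmall}). Three of them, namely $\PGL_2(7)$,
$\PGL_2(8)$ and $\PGamL_2(8)$, were not known to be realizable, as far
as we are aware. We do not obtain the exact list of exceptions for
$10\le d<10^4$. In this range $M_{11}$ is the only one that we know,
and the bound $10^4$ has not been optimized.

The method is to measure how far a permutation moves points backwards
along the $d$-cycle. We call this quantity its drop. The
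factorizations of a two-sided infinite word behave like the $d$ balls
of a juggling pattern in the sense of~\cite{BEGW}, and the drop is the
longest delay that a given factor imposes on a ball. If the delay is
large, then repeating the factor periodically keeps a ball in the air
forever, which a finite code does not allow. The computation of the
group on words with long runs of one letter is classical
(see~\cite[Chapter~11]{BPR}). What we add is the bound on the drop, its
partial converse, and its analysis in projective groups. The
classification of finite simple groups is used once, through the list
of primitive groups containing a $d$-cycle due to Feit~\cite{Feit} and
Jones~\cite{Jones}.

Here is the plan of the paper.

In Section~\ref{secThreads}, we describe the group of a code by means
of the factorizations of two-sided infinite words.

In Section~\ref{secDrop}, we prove a necessary condition
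(Theorem~\ref{thNecessary}) and a sufficient condition
(Theorem~\ref{thSufficient}) for a group to be realizable. Both are
stated in terms of drops, and both proofs are elementary.

Section~\ref{secPrimitive} contains the main result and its
corollaries.

\section{Threads and groups}\label{secThreads}

This section fixes the notation and puts some known facts in the form
that we need. Alphabets are finite. Permutations are composed from
right to left.

\subsection{Threads}

Let $X\subset A^+$ be a finite maximal bifix code. We use the
following facts (see \cite[Sections~4.1 and~4.2]{BDPRR} with $F=A^*$).
The set $X$ is both a maximal prefix code and a maximal suffix code.
Every long enough word has exactly $d$ prefixes with no suffix in $X$,
where $d$ is the degree of $X$.

The \emph{positions} of a word $x=x_0\cdots x_{n-1}$ are the integers
$0,\ldots,n$. Those of a two-sided infinite word are all the integers.
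We write $x[i,j)=x_i\cdots x_{j-1}$.

Let $x\in A^\Z$. For each position $i$ there is exactly one $j>i$ with
$x[i,j)\in X$, and exactly one $h<i$ with $x[h,i)\in X$. Thus
$i\mapsto j$ is a permutation of $\Z$. Its orbits are called the
\emph{threads} of $x$. Two positions $i\le j$ are on the same thread
if and only if $x[i,j)\in X^*$. Since $X$ is finite, there is an
integer $N$, independent of $x$, such that every thread meets every
set of $N$ consecutive positions.

A position $i\ge0$ is the first nonnegative position of its thread if
and only if $x[0,i)$ has no suffix in $X$. Hence \emph{every two-sided
infinite word has exactly $d$ threads}. Applied to a constant word,
this shows that $a^d\in X$ for every letter $a$.

The following converse will be used to build codes.

\begin{proposition}\label{propConverse}
Assume that an equivalence is given on the positions of each word of
$A^*$, in such a way that
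\begin{enumerate}
\item[\rm(i)] the equivalence of a word restricts to that of each of
  its factors,
\item[\rm(ii)] for some $N$, every word of length at least $N$ has
  exactly $d$ classes.
\end{enumerate}
Then there is a finite maximal bifix code $X$ of degree $d$ such that
two positions $i\le j$ of a word $w$ are equivalent if and only if
$w[i,j)\in X^*$.
\end{proposition}

\begin{proof}
Let $X$ be the set of nonempty words whose two extreme positions form
a class. By (i), two positions $i<j$ of $w$ are consecutive elements
of a class if and only if $w[i,j)\in X$. This gives the last
assertion, and it shows that $X$ is bifix. In a word of length $N+1$,
the positions $1,\ldots,N+1$ meet all the classes, so the word has a
prefix in $X$. Thus $X$ is finite and is a maximal prefix code, hence a
maximal bifix code. By (ii), two-sided infinite words have $d$ threads.
\end{proof}

\subsection{The group of a code}

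Fix a letter $a$. Set $\Omega=\Z/d\Z$ and let $\alpha$ be the cycle
$i\mapsto i+1$ on $\Omega$. An integer is identified with its residue
whenever it is used as an element of $\Omega$.

For $w\in A^*$, let $\overline w$ be the two-sided infinite word which
carries $w$ between the positions $0$ and $|w|$, and the letter $a$
elsewhere. Since $a^d\in X$, the nonpositive positions of a thread of
$\overline w$ form a residue class modulo $d$. We call this residue the
\emph{label} of the thread. Let $B_w(i)\in\Omega$ be the label of the
thread through $i$. Then $B_w(i)=i$ for $i\le0$. The threads also cut
the positions $i\ge|w|$ into residue classes. Hence there is a
permutation $g_w$ of $\Omega$ such that
\[
  B_w(|w|+i)=g_w(i)\qquad(i\ge0).
\]
One has $g_a=\alpha$.

Recall that $G(X)$ is defined by choosing an idempotent of rank $d$ in
the transition monoid of a simple automaton recognizing $X^*$, and by
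letting the maximal group containing this idempotent act on its image
\cite[Section~7.2]{BDPRR}.

\begin{proposition}\label{propGroup}
The permutations $g_w$, for $w\in A^*$, form a group equivalent to
$G(X)$.
\end{proposition}

\begin{proof}
We use the literal automaton, whose states are the proper prefixes of
the words of $X$. Let $M$ be its transition monoid. Let $N$ be a
multiple of $d$ larger than the lengths of the words of $X$. The word
$a^N$ acts as an idempotent $e$ with image $\{a^i\mid0\le i<d\}$.
Reading $wa^N$ from the state $a^i$ amounts to following the thread of
$\overline w$ through $-i$ up to its last position $|w|+N-j$ not
exceeding $|w|+N$. The state reached is $a^j$, and $g_w(-j)=-i$.

Thus every element of $eMe$ permutes the image of $e$, and $eMe$ is
the maximal group containing $e$. Under the bijection $a^i\mapsto-i$,
it acts as the set of the permutations $g_w^{-1}$.
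\end{proof}

From now on we identify $G(X)$ with this group. The next statement
says that, up to the action of $G(X)$, the labels seen along a factor
do not depend on its context.

\begin{proposition}\label{propLocal}
Let $p,u,v\in A^*$.
\begin{enumerate}
\item[\rm(i)] One has $B_{uv}(i)=B_u(i)$ for $i\le|u|$.
\item[\rm(ii)] There is a $g\in G(X)$ such that
  $B_{pu}(|p|+i)=g(B_u(i))$ for $i\ge0$.
\end{enumerate}
In particular, $B_{puv}(|p|+i)=g(B_u(i))$ for $0\le i\le|u|$.
\end{proposition}

\begin{proof}
The label of a position is found by following its thread to the left,
which only involves the letters before this position. This proves (i).

Let $i\ge0$. The thread of $\overline u$ through $i$ contains a
position $|u|+j$ with $j\ge0$. The thread of $\overline{pu}$ through
$|p|+i$ then contains $|pu|+j$. Thus $B_u(i)=g_u(j)$ and
$B_{pu}(|p|+i)=g_{pu}(j)$, and (ii) holds with $g=g_{pu}g_u^{-1}$.
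\end{proof}

\begin{example}\label{exThree}
The set $X=\{a^3,a^2ba,a^2b^2,ab,ba^2,baba,bab^2,b^2a,b^3\}$ is a
maximal bifix code of degree $3$. In $\overline b$, the words $ab$,
$a^2ba$ and $ba^2$ join the positions $-1,-2,0$ to the positions
$1,2,3$. Thus $B_b(1)=2$, $B_b(2)=1$ and $B_b(3)=0$. The permutation
$g_b$ is a transposition, and $G(X)=S_3$.
\end{example}

\subsection{Composition}

Let $Z\subset A^+$ be a code and let $Y$ be a code on the alphabet
$Z$. Reading the words of $Y$ as words on $A$ gives a code, denoted
$Y\circ Z$. The following result is known
(see~\cite[Section~11.1]{BPR}). We prove it in our notation.

\begin{proposition}\label{propComposition}
Let $X$ be a finite maximal bifix code, and consider a system of
blocks of $G(X)$. Then $X=Y\circ Z$, where $Y$ and $Z$ are finite
maximal bifix codes, $G(Z)$ is the group induced by $G(X)$ on the set
of blocks, and $G(Y)$ is the group induced on a block by its
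stabilizer.
\end{proposition}

\begin{proof}
Since $\alpha\in G(X)$, the blocks are the cosets of a subgroup
$\Delta=e\Omega$, where $e$ divides $d$. Declare two positions of a
word equivalent if their labels are in the same block. By
Propositions~\ref{propLocal} and~\ref{propConverse}, this defines a
finite maximal bifix code $Z$ of degree $e$. The labels for $Z$ are
those for $X$ reduced modulo $e$. Hence $G(Z)$ is the group induced on
the blocks. Moreover $w\in Z^*$ if and only if $g_w(0)\in\Delta$, that
is, if and only if $g_w$ stabilizes $\Delta$. In particular
$X\subset Z^*$.

Regard now $Z$ as an alphabet. The positions of $w\in Z^*$ as a word
on $Z$ are its positions with label in $\Delta$. Declare two of them
equivalent if their labels are equal. Proposition~\ref{propConverse}
gives a finite maximal bifix code $Y$ of degree $d/e$ such that
$X=Y\circ Z$. Choose $a^e\in Z$ as the distinguished letter, and
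identify $\Delta$ with $\Z/(d/e)\Z$. The permutation attached to
$w\in Z^*$ is then the restriction of $g_w$ to $\Delta$. This gives
the assertion on $G(Y)$.
\end{proof}

\section{Permutations with small drop}\label{secDrop}

We now translate the finiteness of a code into a property of its
group. We obtain a necessary condition and a sufficient one, which
have the same form.

The points of $\Omega$ are represented by the integers $1,\ldots,d$.
The \emph{displacement} of a point $x$ under a permutation $\gamma$ is
the integer $\gamma(x)-x$. The \emph{drop} of $\gamma$ is
\[
  \drop(\gamma)=\max_{1\le x\le d}\,(x-\gamma(x)).
\]
Let $G$ be a group of permutations of $\Omega$ containing $\alpha$. We
denote by $\ell(G)$ the least $\ell\ge1$ such that the identity is the
only element of $G$ fixing $1,\ldots,\ell$. Since $\alpha\in G$, two
elements of $G$ which agree on $\ell(G)$ cyclically consecutive points
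are equal.

\subsection{A necessary condition}

\begin{theorem}\label{thNecessary}
Let $X\ne A^d$ be a finite maximal bifix code of degree $d$. Set
$G=G(X)$ and $\ell=\ell(G)$. There is a permutation $\gamma\in G$,
which is not a power of $\alpha$, such that
\[
  \drop(\gamma)\le2\ell-2.
\]
\end{theorem}

Two lemmas are needed. The first one finds a short word which disturbs
the labels.

\begin{lemma}\label{lemmaDefect}
There are a word $w$ of length $s$, with $1\le s\le\ell$, and a
permutation $\gamma\in G\setminus\langle\alpha\rangle$ such that
\begin{equation}\label{eqDefect}
  B_w(i)=i\quad(i\le s-1),\qquad B_w(i)=\gamma(i)\quad(i\ge1).
\end{equation}
In particular, $\gamma$ fixes $1,\ldots,s-1$.
\end{lemma}

\begin{proof}
Call a word $w$ \emph{neutral} if $B_w(i)=i$ for all $i\in\Z$. The
empty word is neutral. Since $X\ne A^d$, some word of $X$ has a length
other than $d$, and such a word is not neutral. Let $w$ be a shortest
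word which is not neutral, and set $s=|w|$.

The prefix and the suffix of length $s-1$ of $w$ are neutral.
Proposition~\ref{propLocal}(i), applied to the prefix, gives the first
equality in~\eqref{eqDefect}. Proposition~\ref{propLocal}(ii), applied
to the suffix, gives the second one for some $\gamma\in G$. We have
$\gamma\ne1$ because $w$ is not neutral. As $\gamma$ fixes
$1,\ldots,s-1$, it follows that $s\le\ell$.

Suppose that $\gamma=\alpha^{-k}$ with $1\le k<d$. Then $\gamma$ has
no fixed point, so $s=1$ and $w$ is a letter. By~\eqref{eqDefect} we
have $B_w(i+k)=B_w(i)$ for $1-k\le i\le0$. Thus all the conjugates of
the word $wa^{k-1}$ are in $X^*$. In the two-sided infinite word
obtained by repeating $wa^{k-1}$, any two positions at distance $k$
are therefore on the same thread. This word has at most $k<d$ threads,
which is impossible.
\end{proof}

The second lemma describes what happens when $w$ is repeated with
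period $L$.

\begin{lemma}\label{lemmaPeriodic}
Let $w$, $s$ and $\gamma$ be as in Lemma~\ref{lemmaDefect}, and let
$L\ge s+\ell-1$. Every fixed point of $\gamma\alpha^L$ is congruent
modulo $d$ to one of the integers $s-L,\ldots,s-1$.
\end{lemma}

\begin{proof}
Set $k=L-s$, so that $k+1\ge\ell$. Set $v=(wa^k)^m$, where $m$ is
large. For $0\le j<m$, the word $\overline v$ carries $a^kwa^k$
between the positions $jL-k$ and $jL+L$. By
Proposition~\ref{propLocal}, there are elements $h_j\in G$, with
$h_0=1$, such that
\[
  B_v(jL+i)=h_j(B_w(i))\qquad(-k\le i\le L).
\]
Let $j+1<m$ and $-k\le i\le0$. We compute the label of the position
$(j+1)L+i$ in two ways, using~\eqref{eqDefect} and $L+i\ge1$. This
gives
\[
  h_{j+1}(i)=h_j(B_w(L+i))=h_j\gamma\alpha^L(i).
\]
Thus $h_{j+1}$ and $h_j\gamma\alpha^L$ agree on $\ell$ consecutive
points, so they are equal. Hence $h_j=(\gamma\alpha^L)^j$.

Using~\eqref{eqDefect} again, we obtain
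\[
  B_v(jL+i)=(\gamma\alpha^L)^j(i)\qquad(0\le j<m,\ s-L\le i\le s-1).
\]
This formula covers $mL$ consecutive positions. Since $X$ is finite,
every label occurs at one of them when $m$ is large enough. A fixed
point $y$ of $\gamma\alpha^L$ is therefore of the form
$(\gamma\alpha^L)^j(i)$ with $s-L\le i\le s-1$, and then $y=i$ in
$\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thNecessary}]
Let $s$ and $\gamma$ be given by Lemma~\ref{lemmaDefect}. Let
$1\le x\le d$, and set $y=\gamma(x)$ and $L=x-y$. Suppose that
$L\ge s+\ell-1$. The point $y$ is not fixed by $\gamma$, so that
$s\le y\le d-L$. Consequently $y$ is not congruent to any of
$s-L,\ldots,s-1$. But $\gamma\alpha^L(y)=\gamma(x)=y$, which
contradicts Lemma~\ref{lemmaPeriodic}. Hence
$\drop(\gamma)\le s+\ell-2\le2\ell-2$.
\end{proof}

In particular, we recover the fact that $G(X)=\langle\alpha\rangle$
only for $X=A^d$.

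\subsection{A sufficient condition}

A permutation $\gamma$ of $\Omega$ is called \emph{admissible} if, for
some $t$ with $1\le t\le d$, it fixes $1,\ldots,t$ and satisfies
$\drop(\gamma)\le t$.

\begin{theorem}\label{thSufficient}
Let $\gamma_1,\ldots,\gamma_r$ be admissible permutations of $\Omega$.
The group $G=\langle\alpha,\gamma_1,\ldots,\gamma_r\rangle$ is the
group of a finite maximal bifix code on $r+1$ letters.
\end{theorem}

\begin{proof}
Let $t_j$ be an integer which shows that $\gamma_j$ is admissible. Set
$A=\{a,b_1,\ldots,b_r\}$. An occurrence of a word $a^{t_j}b_j$ is
called a \emph{marker}. Two markers have no letter in common. To a
marker $a^{t_j}b_j$ which starts at the position $p$, we attach the
permutation $\alpha^p\gamma_j\alpha^{-p}$. It fixes the residues of
the interior positions $p+1,\ldots,p+t_j$ of the marker.

Consider a finite or two-sided infinite word with finitely many
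markers, and let $\delta_1,\delta_2,\ldots$ be their permutations from
left to right. For a position $i$, let $k$ be the number of markers
ending at or before $i$. Set
\[
  h_i=\delta_1\cdots\delta_k,\qquad C(i)=h_i(i).
\]
Declare $i$ and $i'$ equivalent if $C(i)=C(i')$. We verify the
hypotheses of Proposition~\ref{propConverse}.

Consider the factor between two positions $i_0\le i_1$. The markers
ending at or before $i_0$ contribute a common left factor to the $h_i$
for $i_0\le i\le i_1$. If a marker has $i_0$ in its interior, then its
permutation fixes its interior positions. It can therefore be included
in the common left factor without changing the values $C(i)$. The
other markers which contribute are contained in the factor. Thus the
values $C(i_0),\ldots,C(i_1)$ are those computed in the factor alone,
up to an element of $G$. This proves (i).

To prove (ii), fix $y\in\Omega$. Let $\omega(i)$ be the integer in
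$\{0,\ldots,d-1\}$ such that $h_i(i+\omega(i))=y$. Then $C(i)=y$ if
and only if $\omega(i)=0$. Assume that $\omega(i)>0$. If no marker ends
at $i+1$, then $\omega(i+1)=\omega(i)-1$.

If a marker $a^{t_j}b_j$ ends at $i+1$, set $x=t_j+\omega(i)$ and
$x'=t_j+1+\omega(i+1)$. Both integers lie between $t_j+1$ and $t_j+d$,
and $\gamma_j(x')\equiv x\bmod d$. If one of them exceeds $d$, its
residue is fixed by $\gamma_j$ and $x'=x$. Otherwise
$x'-x\le\drop(\gamma_j)\le t_j$. In both cases
$\omega(i+1)\le\omega(i)-1+t_j$.

The marker has $t_j+1$ letters. Hence, as long as $\omega$ does not
vanish, it decreases by at least $1$ over each whole marker, and by $1$
over each letter outside the markers. It follows that $C$ takes the
value $y$ on every long enough word. This proves (ii).

Let $X$ be the code given by Proposition~\ref{propConverse}. The
threads of a word $\overline w$ are the sets on which $C$ is constant,
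and $C(i)=i$ for $i\le0$. Thus $C=B_w$ and
$g_w=h_{|w|}\alpha^{|w|}\in G$. For $w=a^{t_j}b_j$ we get
$g_w=\gamma_j\alpha^{|w|}$. Hence $G(X)=G$.
\end{proof}

\begin{example}\label{exSymmetric}
The permutations $(2\ 3)$ and $(2\ 4\ 3)$ are admissible, with $t=1$.
Together with $\alpha$, the first one generates $S_d$ for $d\ge3$, and
the second one generates $A_d$ for odd $d\ge5$. We recover the
realizability of these groups. For $d=3$, the transposition $(2\ 3)$
gives the code of Example~\ref{exThree}.
\end{example}

\subsection{Exceptional groups}

\begin{proposition}\label{propExceptional}
The six groups of Table~\ref{tableGroups} are realizable.
\end{proposition}

\begin{table}[hbt]
\[
\begin{array}{|r|l|l|}\hline
d&\text{group}&\text{generators other than }\alpha\\ \hline
6&\PGL_2(5)&(3\ 6\ 4\ 5)\\
7&\PGL_3(2)&(3\ 5)(6\ 7)\\
8&\PGL_2(7)&(3\ 8\ 7\ 5\ 6\ 4)\\
9&\PGL_2(8)&(3\ 4\ 8\ 9\ 7\ 6\ 5)\\
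9&\PGamL_2(8)&(3\ 4\ 8\ 9\ 7\ 6\ 5),\ (3\ 6\ 4)(5\ 9\ 7)\\
11&M_{11}&(3\ 5)(4\ 6)(7\ 9)(10\ 11)\\ \hline
\end{array}
\]
\caption{Six realizable primitive groups.}\label{tableGroups}
\end{table}

\begin{proof}
Each permutation of the table fixes $1$ and $2$ and has drop $2$. It
is thus admissible, and it remains to identify the groups.

For $q=5,7,8$, we number the points of the projective line over $\F_q$
in the order shown below, where $\zeta^3=\zeta+1$. Then $\alpha$ and
the generator $\gamma$ of the table are the indicated maps.
\[
\begin{array}{c|l|l|l}
q&\text{points }1,\ldots,d&\alpha(z)&\gamma(z)\\ \hline
5&\infty,0,2,3,4,1&2/(1-z)&3z\\
7&\infty,0,3,2,4,6,5,1&3/(1-z)&5z\\
8&\infty,0,\zeta^3,\zeta^2,\zeta^4,\zeta^5,\zeta^6,\zeta,1
 &\zeta^3/(1-z)&\zeta^6z
\end{array}
\]
The permutations $\gamma$ and $\alpha\gamma\alpha^{-1}$ are
$(d-2)$-cycles fixing $1,2$ and $2,3$ respectively. Hence
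$\langle\alpha,\gamma\rangle$ is triply transitive, and it is all of
$\PGL_2(q)$. For $q=8$, the permutation $(3\ 6\ 4)(5\ 9\ 7)$ is the map
$z\mapsto\zeta^6z^2$, and adding it gives $\PGamL_2(8)$.

For $d=7$, both generators preserve the projective plane whose lines
are the translates of $\{1,2,4\}$. No proper subgroup of $\PGL_3(2)$
has order divisible by $14$.

For $d=11$, the standard generators of $M_{11}$ are $\alpha$ and
$\beta=(3\ 7\ 11\ 8)(4\ 10\ 5\ 6)$. The permutation of the table is
$\gamma=\tau\beta^2\tau^{-1}$ with $\tau=\alpha\beta^{-1}\alpha^{-1}$,
and $\alpha\gamma$ has order $8$. A proper subgroup of $M_{11}$ of
order divisible by $11$ is contained in a copy of $\PSL_2(11)$, which
has order $660$. Thus $\langle\alpha,\gamma\rangle=M_{11}$.
\end{proof}

\section{Primitive groups}\label{secPrimitive}

In this last section, we apply Theorem~\ref{thNecessary} to the
primitive groups which contain a $d$-cycle. We state the result and
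its consequences first. The affine and the projective groups are then
treated in turn.

\subsection{Main result}

We say that a primitive group of degree $d$ is \emph{ordinary} if it
is cyclic of prime order $d$, or the symmetric group $S_d$, or the
alternating group $A_d$ with $d$ odd.

\begin{theorem}\label{thMain}
A primitive group of degree $d\ge10^4$ is the group of a finite
maximal bifix code if and only if it is ordinary.

More precisely, every ordinary group is realizable. Any other
realizable primitive group is either one of $\PSL_2(11)$, $M_{11}$,
$M_{23}$, of degrees $11$, $11$, $23$, or a group $G$ with
$\PGL_n(q)\subset G\subset\PGamL_n(q)$, of degree
$(q^n-1)/(q-1)<10^4$.
\end{theorem}

We give two consequences before turning to the proof. The first one
concerns arbitrary finite maximal bifix codes.

\begin{corollary}\label{corFactors}
Every finite maximal bifix code is a composition of uniform codes of
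prime degree, of finite maximal bifix codes with a symmetric or
alternating group, and of finite maximal bifix codes of degree less
than $10^4$.

The composition factors of the realizable groups are the cyclic groups
of prime order, the alternating groups $A_m$ with $m\ge5$, and
finitely many other simple groups, among which $\PSL_2(7)$,
$\PSL_2(8)$ and $M_{11}$.
\end{corollary}

\begin{proof}
Repeated use of Proposition~\ref{propComposition} writes the code as a
composition of codes with primitive groups. A code whose group is
cyclic is uniform by Theorem~\ref{thNecessary}. The first assertion
now follows from Theorem~\ref{thMain}.

In the situation of Proposition~\ref{propComposition}, the kernel of
the morphism from $G(X)$ onto $G(Z)$ is a subdirect product of copies
of a normal subgroup of $G(Y)$. Thus every composition factor of
$G(X)$ is one of $G(Y)$ or of $G(Z)$. By induction, it is a
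composition factor of a realizable primitive group. We conclude by
Theorem~\ref{thMain} and Proposition~\ref{propExceptional}.
\end{proof}

\begin{corollary}\label{corSmall}
The realizable primitive groups of degree at most $9$ are the ordinary
groups and the first five groups of Table~\ref{tableGroups}.
\end{corollary}

\begin{proof}
The projective groups of degree at most $5$ are ordinary. Those of
degrees $6$ to $9$ are the first five groups of the table, and they
are realizable by Proposition~\ref{propExceptional}.
\end{proof}

\subsection{Affine groups}

The next statement is a case of the known result on Frobenius groups
\cite[Section~11.6]{BPR}. We include a short proof based on labels.

\begin{proposition}\label{propAffine}
Let $p\ge5$ be a prime. A realizable subgroup of $\AGL_1(p)$ is cyclic
of order $p$.
\end{proposition}

\begin{proof}
The group $G(X)$ normalizes $\langle\alpha\rangle$, so it acts on
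$\Omega=\F_p$ by affine maps. No letter is in $X$, so consecutive
positions have distinct labels. By Proposition~\ref{propLocal}, the
ratio
\[
  \frac{B_w(i+2)-B_w(i+1)}{B_w(i+1)-B_w(i)}
\]
depends only on the two letters $x,y$ between the positions $i$ and
$i+2$. Denote it by $c(xy)$. It is enough to show that it is always
$1$, for then $X=A^p$.

Let $u$ be a nonempty word. The labels $B(i)$ along a high power of
$u$ satisfy $B(i+|u|)=h(B(i))$ for an affine map $h$, and all labels
occur. Hence every fixed point of $h$ is one of
$B(0),\ldots,B(|u|-1)$. When $u$ is a letter $y$, this forces
$c(yy)=1$.

Suppose that $c=c(xy)\ne1$, and set $\mu=c(xy)c(yx)$. Take
$u=x^jy^k$ with $j,k\ge1$. After an affine change of coordinates, the
first labels are $0,1,\ldots,j,j+c,\ldots,j+kc$, and
$h(z)=\mu z+j+kc$.

If $\mu=1$, choose $j=1$ and $k\le p-2$ with $kc=-1$. Then $h$ is the
identity although $|u|<p$, which is impossible.

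Let $\mu\ne1$. For $u=xy$, the fixed point of $h$ is $B(0)$ or $B(1)$.
This means that $c(xy)=-1$ or $c(yx)=-1$, and by symmetry we may
assume that $c=-1$. For $u=xy^2$, the fixed point of
$z\mapsto\mu z-1$ is $0$ or $1$, so that $\mu=2$. For $u=x^2y$, the
fixed point $-1$ of $z\mapsto2z+1$ is one of $0,1,2$. This is
impossible for $p\ge5$.
\end{proof}

\subsection{Projective groups}

Let $n\ge2$. We regard the field $V=\F_{q^n}$ as a vector space over
$\F_q$, and we set $[k]=(q^k-1)/(q-1)$. The points of the projective
space form the cyclic group $V^\times/\F_q^\times$, of order $d=[n]$.
This group acts on itself by multiplication, and its conjugates in
$\PGamL_n(q)$ are called \emph{Singer subgroups}.

Let $\theta\in V$ represent any generator of $V^\times/\F_q^\times$.
We identify $i\in\Omega$ with the point $\F_q\theta^i$, so that
$\alpha$ is the multiplication by $\theta$. Since $V=\F_q(\theta)$,
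any $n$ consecutive powers of $\theta$ form a basis of $V$.

\begin{proposition}\label{propProjective}
Let $G$ be a subgroup of $\PGamL_n(q)$ containing $\alpha$. If some
$\gamma\in G\setminus\langle\alpha\rangle$ satisfies
$\drop(\gamma)\le2\ell(G)-2$, then $d<10^4$.
\end{proposition}

We establish three lemmas. The first one shows that $\ell(G)$ is of
the order of $\log d$.

\begin{lemma}\label{lemmaBase}
One has $\ell(G)\le2n$. If $q=2$, then $\ell(G)\le n$.
\end{lemma}

\begin{proof}
For $q=2$, an element which fixes $n$ consecutive points is a linear
map fixing a basis.

In general, let us first show that a linear map $u$ which fixes the
points $0,\ldots,2n-2$ is a scalar. Write $u(\theta^i)=c_i\theta^i$
with $c_i\in\F_q^\times$. Let $\sum_{k\in S}p_k\theta^k=0$ be the
relation given by the minimal polynomial of $\theta$, with all $p_k$
nonzero. The set $S$ contains $0$ and $n$. Let $0\le j\le n-2$.
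Multiplying the relation by $\theta^j$ and applying $u$, we get
$\sum_{k\in S}p_kc_{j+k}\theta^k=0$. The relation is unique up to a
scalar, so $c_{j+k}=c_j$ for all $k\in S$.

For $k=n$, this shows that $c_i$ depends only on $i\bmod n$. For each
$k\in S$, the equality $c_{j+k}=c_j$ then holds for all $j\in\Z/n\Z$
but at most one. Going around the cycles of $j\mapsto j+k$, we see that
it holds for all $j$. Hence $c_i$ depends only on $i\bmod e$, where $e$
is the greatest common divisor of $S$.

The element $\theta^e$ lies in the subfield $\F_{q^{n/e}}$. Thus the
order $[n]$ of $\theta$ modulo $\F_q^\times$ is at most $e\,[n/e]$.
This forces $e=1$, and $u$ is a scalar.

Let now $g\in G$ fix $0,\ldots,2n-1$. The commutator
$g^{-1}\alpha^{-1}g\alpha$ is in $\PGL_n(q)$ and fixes
$0,\ldots,2n-2$, so it is trivial. Thus $g$ commutes with $\alpha$. As
it has a fixed point, it is the identity.
\end{proof}

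The second lemma says that a small drop forces many equal
displacements.

\begin{lemma}\label{lemmaCount}
Let $\gamma$ be a permutation of $\Omega$ with $\drop(\gamma)\le b$.
Consider a set of $N$ points, no more than $m$ of which have the same
displacement, where $m>0$ is real. Then
\begin{equation}\label{eqCount}
  \frac Nd\Bigl(\frac Nm-1\Bigr)\le2b.
\end{equation}
\end{lemma}

\begin{proof}
The $d$ integers $\gamma(x)-x+b$ are nonnegative, and their sum is
$bd$. For each of the $N$ points, spread a unit mass uniformly on the
interval of length $1$ centered at the corresponding integer. We obtain
a mass $N$ with density at most $m$ on $[-1/2,\infty)$. Its first
moment is at most $bd$. It is at least the first moment of the density
$m$ on $[-1/2,-1/2+N/m]$, which is $N(N/m-1)/2$.
\end{proof}

\begin{example}
For $G=\PGL_2(q)$, one has $\ell(G)=3$, and a nontrivial element has at
most two fixed points. The points with displacement $j$ are fixed by
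$\alpha^{-j}\gamma$. If $G$ is realizable, we may thus take $b=4$,
$m=2$ and $N=q+1$ in~\eqref{eqCount}, which gives $q\le17$.
\end{example}

The third lemma is a standard consequence of Galois descent.

\begin{lemma}\label{lemmaSemilinear}
Let $\varphi$ be a semilinear bijection of $V$ whose field automorphism
is nontrivial and has fixed field $\F_r$. Then $\varphi$ fixes at most
$(r^n-1)/(r-1)$ points.
\end{lemma}

\begin{proof}
Set $q=r^k$. The map $\varphi^k$ is linear. If $\varphi(v)=cv$, then
$\varphi^k(v)=\mu v$, where $\mu\in\F_r^\times$ is the norm of $c$.
Choose an element $c_\mu$ of each norm $\mu$. By Hilbert's Theorem~90,
every fixed point is represented by a vector in one of the
$\F_r$-spaces $W_\mu=\{v\mid\varphi(v)=c_\mu v\}$. By Galois descent,
vectors of $W_\mu$ which are independent over $\F_r$ are independent
over $\F_q$. The $W_\mu$ lie in distinct eigenspaces of $\varphi^k$, so
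their dimensions $n_\mu$ over $\F_r$ add up to at most $n$. The number
of fixed points is at most
$\sum_\mu(r^{n_\mu}-1)/(r-1)\le(r^n-1)/(r-1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propProjective}]
By Lemma~\ref{lemmaBase}, we have $\drop(\gamma)\le b$, with $b=2n-2$
if $q=2$ and $b=4n-2$ otherwise. Recall that the points with
displacement $j$ are fixed by $\alpha^{-j}\gamma$.

\smallskip
\emph{Case 1: $\gamma\notin\PGL_n(q)$.} Then $q$ is not a prime. All
the maps $\alpha^{-j}\gamma$ have the same nontrivial field
automorphism, and its fixed field has $r\le q^{1/2}$ elements. By
Lemma~\ref{lemmaSemilinear}, we may apply~\eqref{eqCount} with $N=d$
and $m=2q^{(n-1)/2}$. This gives $d\le(8n-3)m$. Since $d>q^{n-1}$, we
obtain
\[
  q^{(n-1)/2}<16n-6.
\]
As $q\ge4$, this implies $n\le7$. If $n$ is $6$ or $7$, then $q=4$ and
$d\le5461$. If $n\le5$, then $d<\frac43q^{n-1}<\frac43\cdot74^2<10^4$.

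\smallskip
\emph{Case 2: $\gamma\in\PGL_n(q)$.} We represent $\gamma$ by a linear
map. For $\lambda\in V^\times$, consider the subspace
\[
  E_\lambda=\{v\in V\mid\gamma(v)=\lambda v\},
\]
where $\lambda v$ is the product in the field $V$. Every nonzero vector
belongs to exactly one of these subspaces. Let $E$ be one of largest
dimension $e$. We have $e<n$, because $\gamma$ is not a power of
$\alpha$. Set $f=\min(e,n-e)$, so that $1\le f\le n/2$. Every other
$E_\lambda$ meets $E$ trivially, and so has dimension at most $f$.

We apply Lemma~\ref{lemmaCount} to the points outside $E$. Their number
$N$ satisfies
\[
  N\ge[n]-[n-f]=q^{n-f}[f],\qquad\text{whence}\qquad
  \frac Nd>1-q^{-f}.
\]
The points with displacement $j$ lie in the subspaces $E_{c\theta^j}$
with $c\in\F_q^\times$. These are eigenspaces of the linear map
$\theta^{-j}\gamma$, so their dimensions add up to at most $n$.

If $q=2$, there is only one value of $c$, and we may take $m=[f]$. Then
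$N/m\ge2^{n/2}$ and $N/d>1/2$. Inequality~\eqref{eqCount} gives
\[
  2^{n/2}\le4b+1=8n-7.
\]
Hence $n\le13$ and $d\le8191$.

Let $q\ge3$. A subspace of dimension $k\le f$ has $[k]\le k[f]/f$
points, so we may take $m=n[f]/f$. The function $x\mapsto xq^{-x}$ is
decreasing for $x\ge1$. Thus $N/m\ge fq^{n-f}/n\ge q^{n/2}/2$. Since
$N/d>2/3$, Inequality~\eqref{eqCount} gives $N/m\le3b+1$, and therefore
\[
  q^{n/2}\le24n-10.
\]
If $q=3$, then $n\le9$ and $d\le9841$. If $q\ge4$, then $n\le7$ and
$d<q^n/3\le158^2/3<10^4$.
\end{proof}

\subsection{Proof of the main result}

We quote the following theorem. It depends on the classification of
finite simple groups.

\begin{theorem}[Feit~\cite{Feit}, Jones~\cite{Jones}]\label{thJones}
Let $G$ be a primitive group of degree $d$ containing a $d$-cycle
$\alpha$. Then one of the following holds.
\begin{enumerate}
\item[\rm(i)] $d=p$ is prime and $G\subset\AGL_1(p)$.
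\item[\rm(ii)] $G=S_d$, or $G=A_d$ with $d$ odd.
\item[\rm(iii)] $G$ is $\PSL_2(11)$, $M_{11}$ or $M_{23}$, and $d$ is
  $11$, $11$ or $23$.
\item[\rm(iv)] $\PGL_n(q)\subset G\subset\PGamL_n(q)$ with $n\ge2$,
  acting on the $d=(q^n-1)/(q-1)$ points of the projective space.
\end{enumerate}
In case {\rm(iv)}, $\alpha$ generates a Singer subgroup, except
possibly when $G=\PGamL_2(8)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thMain}]
The cyclic group of order $d$ is the group of $A^d$. The other ordinary
groups are realizable by Example~\ref{exSymmetric}.

Conversely, let $X$ be a finite maximal bifix code whose group $G$ is
primitive and not ordinary. Then $X\ne A^d$. Since $\alpha\in G$,
Theorem~\ref{thJones} applies. Case~(ii) is excluded by hypothesis.
Case~(i) is excluded by Proposition~\ref{propAffine}, the groups of
degree at most $3$ being ordinary. In case~(iii) there is nothing to
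prove.

Consider case~(iv). The group $\PGamL_2(8)$ has degree $9$, so we may
assume that $\alpha$ generates a Singer subgroup. By
Theorem~\ref{thNecessary}, there is a
$\gamma\in G\setminus\langle\alpha\rangle$ with
$\drop(\gamma)\le2\ell(G)-2$. By Proposition~\ref{propProjective}, we
have $d<10^4$.
\end{proof}

The two conditions of Section~\ref{secDrop} do not coincide. The
permutation of Lemma~\ref{lemmaDefect} fixes $t=s-1$ consecutive points
and has drop at most $t+\ell(G)-1$, whereas an admissible permutation
has drop at most $t$. We do not know whether every realizable group is
generated by a $d$-cycle and by permutations admissible with respect to
this cycle. A positive answer would reduce the determination of the
remaining exceptions to a finite computation inside the groups listed
in Theorem~\ref{thMain}.

\end{document}
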